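# Kaluza-Klein monopole with scalar hair: existence and a mass gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that five dimensional Einstein gravity, minimally coupled to a massive complex scalar multiplet, has spinning boson stars and black holes with synchronized hair whose asymptotics are those of the Kaluza-Klein monopole. They exist for every size of the compact direction, every multiplet with non-zero Kaluza-Klein momentum, every number of nodes, and every frequency close enough to the maximal one. Such solutions were previously known only numerically, and their hair was reported to disappear at the maximal frequency. We show that it does not: it becomes a distant thin shell with a non-zero Noether charge, which we compute in closed form. We also derive explicit lower bounds on the charge and mass of all spinning boson stars in the ansatz, and rule out both massless hair and scalar clouds.

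## 1 Introduction

The Gross-Perry-Sorkin (GPS) monopole [1] is a regular solution of the five dimensional vacuum Einstein equations. At large distances it approaches a twisted circle bundle over four dimensional Minkowski spacetime, with a size set by the NUT parameter $N$. Rotating black holes (BHs) with the same *squashed* Kaluza-Klein (KK) asymptotics have long been known [2].

A rotating horizon can carry complex scalar hair when the field is synchronized with it [3]. Brihaye, Herdeiro, Novo and Radu [4] found numerically that this also happens with squashed KK asymptotics. Using the scalar doublet of [5], they constructed hairy BHs and their horizonless limits, which are spinning boson stars (BSs). Ishii, Murata and Sugawara [6] extended the BSs, again numerically, to a triplet and a quadruplet. They left open the BHs with higher multiplets.

The frequency $\omega$ of these solutions is bounded by an effective mass $\mu_{\rm eff}$. Both papers report that the BS angular momentum, and its mass above that of the monopole, vanish as $\omega\to\mu_{\rm eff}$. Ref. [4] reports likewise that the Noether charge of the BHs vanishes in this limit. This would distinguish the solutions from their asymptotically flat five dimensional counterparts, which have a mass gap [5, 7].

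To our knowledge no existence proof has been given. The proof for hairy Kerr BHs [8] bifurcates from a linear scalar cloud, and no cloud is available here. The proof for four dimensional BSs [9] involves neither a horizon nor rotation.

In this work we prove existence, for all spinning multiplets and all node numbers (Theorem 1). The proof also shows that the reported limit is incorrect. The monopole *repels* a scalar that carries KK momentum, and a finite amount of matter is needed to overcome this force. For our BSs,

$$
Q\to\frac{3\pi k^2\mu_{\rm eff}}{G\mu^4},\qquad M-M_0\to\frac{3\pi k^2\mu_{\rm eff}^2}{G\mu^4}\qquad\text{as }\omega\to\mu_{\rm eff}.\tag{1.1}
$$

Here $\mu$ is the scalar mass, $k$ its KK momentum ($k=1/2$ for the doublet), and $M_0$ the mass of the monopole. No other branch of spinning BSs can reach $Q=0$ (Theorem 2). We also settle two questions on which [4] had only unsuccessful numerical searches: there are no clouds on the non-extremal vacuum BHs, and there are no solutions with $\mu=0$.

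Section 2 sets up the model and treats the probe limit. Section 3 constructs the solutions, and Section 4 derives bounds valid for all of them. Section 5 contains our conclusions. The local solutions and the vacuum BHs are given in two appendices.

## 2 The framework

### 2.1 Action, ansatz and field equations

The model is that of [4], with $\Psi$ a complex multiplet:

$$
\mathcal S=\frac1{4\pi G}\int d^5x\sqrt{-g}\,\Big(\tfrac14R-\partial_a\Psi^\dagger\partial^a\Psi-\mu^2\Psi^\dagger\Psi\Big).
$$

Its field equations are

$$
R_{ab}=4\,{\rm Re}(\partial_a\Psi^\dagger\partial_b\Psi)+\tfrac43\mu^2\Psi^\dagger\Psi\,g_{ab},\qquad(\Box-\mu^2)\Psi=0.\tag{2.1}
$$

Let $\sigma_i$ be the left-invariant forms on $S^3$, with $\sigma_3=d\psi+\cos\theta\,d\varphi$. In a frame rotating with the scalar field we take

$$
ds^2=-A^2dt^2+P\Big(\frac{dx^2}{\Delta}+\sigma_1^2+\sigma_2^2\Big)+C^2(\sigma_3+v\,dt)^2,\qquad \Psi=\phi\,\mathbf D.\tag{2.2}
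$$

All functions depend on $x>0$, and the radial gauge is $P=\Delta/(A^2C^2)$.

Following [6, 10], $\mathbf D=(D^j_{mk})_{m=-j}^{j}$ is a column of a Wigner matrix. It is a unit vector satisfying

$$
\partial_\psi\mathbf D=ik\mathbf D,\qquad {\rm Re}\,d\mathbf D^\dagger d\mathbf D=\tfrac\lambda2(\sigma_1^2+\sigma_2^2)+k^2\sigma_3^2,\qquad\lambda=j(j+1)-k^2 .
$$

We assume $0<k\le j$ throughout, so $\lambda>0$. The doublet is $j=k=1/2$.

Define

$$
\alpha=\frac{\Delta A'}{A},\quad\gamma=\frac{\Delta C'}{C},\quad q=\frac{\Delta C^2v'}{A^2},\quad \nu=\int_0^xP\phi^2dx,\quad U=\mu^2+\frac{k^2}{C^2}-\frac{k^2v^2}{A^2}.
$$

In the natural orthonormal frame, the non-radial Ricci components are

$$
R_{00}=\frac{\alpha'}P-\frac{q^2}{2P^2C^4},\qquad R_{33}=-\frac{\gamma'}P+\frac{C^2}{2P^2}-\frac{q^2}{2P^2C^4},
$$
$$
R_{11}=R_{22}=\frac{1-\frac12\Delta''+\alpha'+\gamma'}{P}-\frac{C^2}{2P^2},\qquad R_{03}=-\frac{Aq'}{2PC}.
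$$

The corresponding equations in (2.1) become

$$
\begin{aligned}
\Delta''&=2-\Big(8U+\frac{4\lambda}P\Big)\nu',\qquad\qquad q'=\frac{8k^2v}{A^2}\,\nu',\\
\alpha'&=\frac{q^2}{2PC^4}+\Big(\frac{4k^2v^2}{A^2}-\frac43\mu^2\Big)\nu',\\
\gamma'&=\frac{C^6-q^2}{2PC^4}-\Big(\frac{4k^2}{C^2}+\frac43\mu^2\Big)\nu',
\end{aligned}\tag{2.3}
$$

and the Klein-Gordon equation is

$$
(\Delta\phi')'=(\lambda+PU)\,\phi .\tag{2.4}
$$

The radial Einstein equation follows from these and regularity at $x=0$ (Appendix A).

### 2.2 Boundary conditions and global charges

At $x=0$ we impose one of two conditions.

- **A regular origin (BS):** $\Delta\simeq x^2$, $P\simeq C^2\simeq cx$ and $\phi\simeq\tau x^j$.
- **A non-degenerate horizon (BH):** $\Delta\simeq\delta x$ with $\delta>0$, $P$ and $C$ positive, $v(0)=0$ and $\phi(0)=\tau$.

In each case Appendix A gives a local solution depending analytically on a finite set of *data* $p$, which includes $\tau$.

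By a *solution* we mean one with $\tau\neq0$ that extends to all $x>0$ with $A,C,\Delta>0$ and has the following asymptotics. The functions $A,C,v$ have finite limits with $A_\infty,C_\infty>0$, and

$$
\Delta/x^2\to1,\qquad\nu_\infty<\infty,\qquad U_\infty\ge0 .
$$

The NUT parameter and the frequency are given by

$$
\ell\equiv2N=C_\infty,\qquad\omega=\frac{kv_\infty}{A_\infty},\qquad U_\infty=\mu_{\rm eff}^2-\omega^2,\qquad\mu_{\rm eff}^2=\mu^2+\kappa^2,\quad\kappa=\frac k\ell .
$$

Reversing $t$ if necessary, $\omega\geq0$. Thus $U_\infty\ge0$ is the bound state condition of [4], and $v(0)=0$ is the synchronization condition $\omega=k\Omega_H$.

The mass and angular momentum of [4], and the Noether charge, take the form

$$
M=\frac{2\pi(2\alpha+\gamma)_\infty}{GA_\infty},\qquad J=\frac{\pi q_\infty}G,\qquad Q=\frac{8\pi k}G\int\frac{v\,d\nu}{A^2}=\frac{\pi\,[q_\infty-q(0)]}{kG}.\tag{2.5}
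$$

With this normalization a BS has $J=kQ$.

### 2.3 The vacuum solutions

The GPS monopole is

$$
\Delta=x^2,\qquad P=x(x+\ell),\qquad A=1/\ell,\qquad v=\text{const},
$$

with mass $M_0=\pi\ell^2/G$. The non-extremal vacuum BHs are given in Appendix B. On all these backgrounds the potential collapses to

$$
U=\mu_{\rm eff}^2-\omega^2+\frac{Z}{x+\delta},\qquad Z>0 .\tag{2.6}
$$

For the monopole, $\delta=0$ and $Z=k^2/\ell$. For a BH, $\omega=k\Omega_H$.

At fixed $\ell$ and $\omega>\kappa$, the BHs form a family labelled by $s\in(0,1)$. It runs from an extremal BH ($s\to0$) to the monopole, which we label $s=1$. Along this family $Z=k^2f(s)/\ell$, where $f(1)=1$ and, for $s<1$,

$$
f(s)=\frac{2s}{1+s}\sqrt{\frac{(\rho+1)(\rho-s)}{\rho(\rho+s)}},\qquad\rho=\frac{\omega^2}{\kappa^2}\,\frac{1+s}{1-s}-1 .\tag{2.7}
$$

We write $\mathcal V_s$ for the member with $\omega=\mu_{\rm eff}$, and $M_s,J_s$ for its mass and angular momentum.

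### 2.4 The probe limit: no scalar clouds

Eq. (2.4) implies

$$
(\Delta\phi\phi')'=\Delta\phi'^2+(\lambda+PU)\phi^2,\tag{2.8}
$$

and $\Delta\phi\phi'$ vanishes at $x=0$. Hence:

> **(M)** If $\tau\ne0$ and $U\ge0$ everywhere, then $\phi^2$ is non-decreasing and $\nu_\infty=\infty$.

On a vacuum background, (2.6) and the bound state condition give $U>0$. So **no non-extremal vacuum BH in this family supports a synchronized scalar cloud**, for any $j$, $k$ and $\mu$. For the monopole itself this was shown in [4, 6].

## 3 The solutions

**Theorem 1.** *Fix $\mu>0$, $N>0$, a multiplet $(j,k)$, a number $s\in(0,1]$ and an integer $n\ge0$.*

*(a) There is $\omega_0<\mu_{\rm eff}$ such that, for every $\omega\in(\omega_0,\mu_{\rm eff})$, there is a solution with parameters $N,\omega$ whose scalar field has exactly $n$ nodes and decays exponentially. It is a BH if $s<1$ and a BS if $s=1$.*

*(b) As $\omega\to\mu_{\rm eff}$ these solutions converge to $\mathcal V_s$ on bounded ranges of $x$, while*

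$$
Q\to Q_*\equiv\frac{3\pi k^2\mu_{\rm eff}}{G\mu^4}f(s),\qquad J\to J_s+kQ_*,\qquad M\to M_s+\mu_{\rm eff}Q_* .\tag{3.1}
$$

*The charge concentrates on a shell of areal radius $R=Z/(\mu_{\rm eff}^2-\omega^2)$, with $Z$ that of $\mathcal V_s$, whose relative thickness tends to zero.*

*(c) Every sequence of solutions whose data converge to those of $\mathcal V_s$ has $\liminf Q\ge Q_*$.*

The idea is simple. The force on the scalar is measured by $\Phi=\Delta U'$. Inside the shell $\Phi\approx-Z$, and the matter in the shell raises $\Phi$. In equilibrium the average force vanishes, so $\Phi\approx+Z$ outside. This fixes the amount of matter.

The proof is a shooting argument, as in [9]. We combine it with a cut-off in the spirit of [11] and two Pohozaev-type identities.

### 3.1 A system with a cut-off

Let $p_*$ be the data of $\mathcal V_s$, which have $\tau=0$. Denote by $A_*,\alpha_*,\dots$ the limits of its functions at infinity, so that

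$$
A_*=1/\ell,\qquad C_*=\ell,\qquad v_*=\mu_{\rm eff}/(k\ell).
$$

Set

$$
\nu_*=\frac{3Z}{8\mu^4}.
$$

Choose a smooth non-decreasing function $m(\nu)$ that equals $\nu$ for $\nu\le2\nu_*$ and is constant for $\nu\ge3\nu_*$. The *cut-off system* is obtained by replacing $\nu'$ with $m(\nu)'$ in (2.3), leaving (2.4) unchanged. It coincides with the field equations as long as $\nu\le2\nu_*$.

Below, implied constants depend only on the parameters fixed in Theorem 1. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $\eta\to0$.

**Lemma 1.** *For each small $\eta>0$ there are $X\ge1/\eta$ and a neighbourhood $\mathcal U$ of $p_*$ such that, for $p\in\mathcal U$, the cut-off system has a solution on all of $x>0$ with the following properties.*

*(i) $U>0$ on $(0,X]$, and $\nu+X^4(\phi^2+\phi'^2)\le\eta$ at $x=X$.*

*(ii) For $x\ge X$ we have $(A,C,v)=(A_*,C_*,v_*)+O(\eta)$, $U=O(\eta)$, $\Delta'=2x+O(1)$ and $\Delta=x^2+O(x)$. The functions $A,C,v,U$ are continuous on $\mathcal U\times[X,\infty]$.*

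*(iii) For $x\ge X$, up to errors $O(\eta)$,*

$$
\alpha=\alpha_*+\big(4\mu_{\rm eff}^2-\tfrac43\mu^2\big)m,\quad\gamma=\gamma_*-\big(4\kappa^2+\tfrac43\mu^2\big)m,\quad q=q_*+8k\ell\mu_{\rm eff}\,m,\tag{3.2}
$$
$$
\Phi=Z\Big(\frac{2m}{\nu_*}-1\Big).\tag{3.3}
$$

*Proof.* Take $X\geq1/\eta$. At $X$, the functions $A,C,v,\alpha,\gamma,q$ of $\mathcal V_s$ differ from their limits by $O(1/X)$. Moreover $\mathcal V_s$ has $\phi=0$, and $C^2U>0$ on $[0,X]$. By continuous dependence on $p$, we can choose $\mathcal U$ so that (i) holds and the values at $X$ are within $\eta$ of those of $\mathcal V_s$.

Continue beyond $X$ for as long as $\Delta\ge x^2/2$ and $(A,C,v)$ stays in a fixed small ball around $(A_*,C_*,v_*)$. There $q'$ and $\Delta''-2$ are $O(m')$. Since $m\le3\nu_*$, both $q$ and $\Delta'-2x$ are $O(1)$. Then $\alpha'$ and $\gamma'$ are $O(x^{-2}+m')$, so $\alpha$ and $\gamma$ are $O(1)$.

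It follows that $\Delta=x^2+O(x)$ and $A',C',v'=O(x^{-2})$. For small $\eta$ these bounds improve the assumed ones. Also $\phi$ obeys a linear equation and cannot blow up. So the solution is global. The uniform $O(x^{-2})$ bound gives (ii), including continuity at $x=\infty$.

Integrating (2.3) and using (ii) gives (3.2). Finally,

$$
\Phi=2k^2\Big(\frac{v^2\alpha}{A^2}-\frac{\gamma+qv}{C^2}\Big).
$$

By (2.6), the starred terms in (3.2) contribute $-Z$. The coefficient of $m$ is

$$
2\mu_{\rm eff}^2\big(4\mu_{\rm eff}^2-\tfrac43\mu^2\big)+2\kappa^2\big(4\kappa^2+\tfrac43\mu^2\big)-16\kappa^2\mu_{\rm eff}^2=\tfrac{16}3\mu^4=\frac{2Z}{\nu_*}.\qquad\blacksquare
$$

For $x\ge X$, both $\Delta$ and $P$ are comparable to $x^2$. Sturm comparison in (2.4) therefore gives:

> **(S)** Let $x_1\ge X$, and suppose $U\le-\epsilon/x_1$ on an interval of length $L$ inside $[x_1,2x_1]$, with $\epsilon x_1$ large. Then $\phi$ has at least $c_0L\sqrt{\epsilon/x_1}-1$ zeros there, for a constant $c_0>0$.

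In particular, $\phi$ has infinitely many zeros if $U\le-\epsilon/x$ for all large $x$. This includes the case $U_\infty<0$.

### 3.2 The balance of forces

Define

$$
H=(\Delta\phi')^2-\Delta(\lambda+PU)\phi^2 .
$$

**Lemma 2.** *Let $p\in\mathcal U$, and suppose that $\tau\ne0$, $\nu_\infty<\infty$ and $U_\infty\ge0$. Then $\nu_\infty\ge\nu_*-o(1)$. If in addition $\phi$ has at most $n$ zeros, then*

$$
\nu_\infty=\nu_*+o(1),\qquad\int_X^\infty x|U|\,d\nu+\int_X^\infty|H|\frac{dx}x=o(1),\tag{3.4}
$$

*and $H=Z\nu(1-\nu/\nu_*)+o(1)$ for $x\ge X$.*

*Proof.* First, $\nu_\infty\ge\nu_*/4$. Otherwise (3.3) gives $U'<0$ on $[X,\infty)$. Then $U>0$ everywhere, contradicting (M).

*Step 1: lower bounds on $U$.* We have $|U'|\le K/x^2$ for a constant $K$. Since $U_\infty\ge0$, this gives $xU\ge-K$ on $[X,\infty)$.

Suppose $x_1U(x_1)\le-\epsilon$ at some $x_1\ge X$, with $0<\epsilon\le K$. Then $U\le-\epsilon/(2x_1)$ on an interval of length $\epsilon x_1/(2K)$. By (S), $\phi$ has at least of order $\epsilon^{3/2}x_1^{1/2}$ zeros there. As $x_1\ge1/\eta$, the bound on the number of zeros improves the estimate to

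$$
xU\ge-o(1).\tag{3.5}
$$

*Step 2: a weighted energy identity.* Eq. (2.4) gives

$$
\big(x\Delta\phi\phi'-\tfrac12\Delta\phi^2\big)'=x\Delta\phi'^2+xU\nu'+\big(\lambda x-\tfrac12\Delta'\big)\phi^2 .
$$

The last term is $O(\eta)\nu'$, and the bracket on the left is $O(\eta)$ at $X$. Since $\nu_\infty<\infty$, there are arbitrarily large $x$ with $\phi\phi'\le0$. The bracket is non-positive at those points. Integrating up to them,

$$
\int_X^\infty x\Delta\phi'^2dx+\int_X^\infty xU\,d\nu\le o(1)(1+\nu_\infty).\tag{3.6}
$$

Because $xU\ge-K$, both $\int x\Delta\phi'^2dx$ and $\int x|U|d\nu$ are finite. If (3.5) holds, both are $o(1)(1+\nu_\infty)$. The same two statements hold for $\int|H|\,dx/x$, because

$$
|H|/x=O\big(x\Delta\phi'^2+(x|U|+\eta)\nu'\big).
$$

In particular $H\to0$ along some sequence $x\to\infty$.

*Step 3: the total force.* Eq. (2.4) also gives

$$
H'=-\Big(\Phi+U\,\frac{(\Delta P)'}{P}+\frac{\lambda\Delta'}P\Big)\nu'=-\big(\Phi+4xU+O(\eta)\big)\nu'.\tag{3.7}
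$$

Here we used $(\Delta P)'/P=2(\Delta'-\alpha-\gamma)=4x+O(1)$ and $U=O(\eta)$. Let

$$
F(\nu)=\int_0^\nu\Big(\frac{2m(\tilde\nu)}{\nu_*}-1\Big)d\tilde\nu .
$$

Then $F=\nu(\nu/\nu_*-1)$ for $\nu\le2\nu_*$, and $F\ge\nu$ beyond. Integrate (3.7), using (3.3) and $H(X)=O(\eta)$:

$$
ZF(\nu_\infty)=-4\int_X^\infty xU\,d\nu+o(1)(1+\nu_\infty).
$$

By (3.6), the right side is at least $-o(1)(1+\nu_\infty)$. Together with $\nu_\infty\ge\nu_*/4$, this gives $\nu_\infty\ge\nu_*-o(1)$.

If (3.5) holds, the right side equals $o(1)(1+\nu_\infty)$. This forces $\nu_\infty=\nu_*+o(1)$, and (3.4) follows. Integrating (3.7) up to a finite $x$ gives the formula for $H$. $\blacksquare$

### 3.3 Boson stars and synchronized hairy black holes

We now prove Theorem 1(a). Fix $\eta$ small.

Take the data of the vacuum solution with the given $s$, with $C_\infty=\ell_0$ and $U_\infty=-\varepsilon$. Replace its scalar amplitude by $\tau>0$. Let $(\ell_0,\varepsilon)$ range over the square

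$$
\Sigma=\{|\ell_0-\ell|\le\eta_1,\ |\varepsilon|\le\eta_1\},
$$

and let $0<\tau\le\tau_0$. Choose first $\eta_1$ and then $\tau_0$ small, so that all these data lie in $\mathcal U$. By (2.6) and Lemma 1(i), (ii), we may also arrange that:

- $\pm(C_\infty-\ell)>0$ on the sides $\ell_0=\ell\pm\eta_1$;
- $U_\infty<0$ on the side $\varepsilon=\eta_1$;
- $U>0$ for all $x$ on the side $\varepsilon=-\eta_1$.

Introduce the Prüfer angle $\vartheta$, with $\tan\vartheta=\phi/(\Delta\phi')$ and $\vartheta\in(0,\pi/2)$ for small $x$. It obeys

$$
\vartheta'=\Delta^{-1}\cos^2\vartheta-(\lambda+PU)\sin^2\vartheta .
$$

So $\vartheta$ crosses multiples of $\pi$, which are the zeros of $\phi$, only upwards. Where $U\ge0$, it crosses odd multiples of $\pi/2$ only downwards.

Define two open subsets of $\Sigma\times(0,\tau_0]$:

- $\mathcal O$, where $\phi$ has at least $n+1$ zeros;
- $\mathcal G$, where there is a point $x_1$ with $\nu(x_1)>\frac34\nu_*$, $U(x_1)>0$ and $\vartheta(x_1)<(n+\frac12)\pi$.

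These sets are disjoint. Indeed, for data in $\mathcal G$ we have $x_1>X$, and (3.3) gives $U'>0$ beyond $x_1$. Thus $U$ stays positive and $\vartheta$ stays below $(n+\frac12)\pi$.

The side $\varepsilon=\eta_1$ lies in $\mathcal O$, by (S). The side $\varepsilon=-\eta_1$ lies in $\mathcal G$, by (M) and because $\vartheta<\pi/2$ there.

*Data in neither set give a solution with $n$ nodes.* For such data $\phi$ has at most $n$ zeros, so $U_\infty\ge0$ by (S). Also $\nu_\infty>\frac34\nu_*$: either it is infinite, or Lemma 2 applies. Hence $\Phi\ge Z/4$ for large $x$.

If $U_\infty$ were zero, we would have $U\le-Z/(8x)$ for large $x$, contradicting (S). So $U_\infty>0$.

The first two conditions defining $\mathcal G$ therefore hold for all large $x$, and the third must fail. Thus

$$
(n+\tfrac12)\pi\le\vartheta<(n+1)\pi\qquad\text{for large }x .
$$

So $\phi$ has exactly $n$ zeros, and $|\phi|$ is eventually non-increasing. For large $x$ we have $(\Delta|\phi|')'\ge c_1\Delta|\phi|$ with $c_1>0$. Integrating gives $\int\Delta|\phi|\,dx<\infty$, and comparison with $e^{-\sqrt{c_1}x}$ gives exponential decay.

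Now $\nu_\infty<\infty$, so Lemma 2 yields $\nu_\infty=\nu_*+o(1)<2\nu_*$. The cut-off is never active, and we have a solution of the field equations.

*Fixing $N$ and $\omega$.* The map

$$
\mathcal F=\big(C_\infty-\ell,\ \ {\rm dist}(\cdot,\mathcal O^c)-{\rm dist}(\cdot,\mathcal G^c)\big)
$$

is continuous. Each component is negative on one side of $\Sigma$ and positive on the opposite side. Its zero set $\mathcal Z$ consists of $n$-node solutions with $C_\infty=\ell$ and $U_\infty>0$.

We use Browder's theorem [12]. It states that, for a continuous family of self-maps of a compact convex subset of $\mathbb R^d$, parametrized by a compact interval, the set of fixed points contains a connected subset meeting both ends of the interval.

Apply this to the identity minus $\mathcal F$, followed by projection onto $\Sigma$. By the sign conditions, the fixed points are the zeros of $\mathcal F$. So for each $\tau_1\in(0,\tau_0)$, a connected subset of $\mathcal Z$ joins $\tau=\tau_1$ to $\tau=\tau_0$.

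Let $\tau\to0$ in $\mathcal Z$. Any limit point is a vacuum solution with $\ell_0=\ell$ and $U_\infty=-\varepsilon\ge0$. Each solution has $U<0$ somewhere in $[X,\infty)$, by (M), so the limit has $\inf U\le0$. By (2.6) this forces $\varepsilon=0$. Therefore $p\to p_*$ and $U_\infty\to0$.

On the compact set $\mathcal Z\cap\{\tau=\tau_0\}$, the function $U_\infty$ has a positive minimum. By connectedness, $U_\infty=\mu_{\rm eff}^2-\omega^2$ takes every smaller positive value on $\mathcal Z$. This proves (a).

### 3.4 The limit of maximal frequency

On each compact set $\mathcal Z\cap\{\tau\ge\tau_1\}$, $U_\infty$ is bounded away from zero. So $\omega\to\mu_{\rm eff}$ forces $\tau\to0$, and hence $p\to p_*$. We may then let $\eta\to0$ in both lemmas, obtaining $\nu_\infty\to\nu_*$.

Inserting (3.2) into (2.5) gives

$$
Q\to\frac{8\pi\ell\mu_{\rm eff}\nu_*}{G}=Q_*,\qquad J-J_s\to kQ_*,\qquad M-M_s\to\frac{8\pi\ell\mu_{\rm eff}^2\nu_*}{G}=\mu_{\rm eff}Q_* .
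$$

This is (3.1).

To locate the charge, fix a small $\epsilon>0$. On the interval where $\epsilon\le\nu/\nu_*\le1-\epsilon$, Lemma 2 bounds $H$ below by a positive constant. By (3.4), the ratio of the endpoints of this interval tends to one.

Also by (3.4), there is a point $x_1$ with $1-2\epsilon\le\nu(x_1)/\nu_*\le1-\epsilon$ and $x_1U(x_1)=o(1)$. Beyond it $\Phi=Z+O(\epsilon)+o(1)$, so

$$
x_1U_\infty=x_1U(x_1)+x_1\int_{x_1}^\infty\frac{\Phi\,dx}{\Delta}=Z+O(\epsilon)+o(1).
$$

For $x\ge X$, the areal radius is $\sqrt P=x(1+o(1))$, and $dQ/d\nu$ is constant up to $o(1)$. This proves (b).

For (c), consider a solution with data in $\mathcal U$. If $\nu_\infty\le2\nu_*$, it solves the cut-off system, and Lemma 2 gives $\nu_\infty\ge\nu_*-o(1)$. Otherwise it solves that system until $\nu=2\nu_*$, and $q$ keeps increasing afterwards. In both cases (3.2) gives $Q\ge Q_*-o(1)$. $\blacksquare$

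## 4 Bounds valid for all solutions

The following results need no smallness assumption and no restriction on the number of nodes.

**Theorem 2.** *(a) Every BS or BH solution has $k/(2N)<\omega\le\mu_{\rm eff}$. In particular, there are none with $\mu=0$.*

*(b) Every BS satisfies*

$$
Q\ge\frac{\pi k^2}{2G\mu^2\mu_{\rm eff}},\qquad M-M_0\ge\frac12\,\omega Q .\tag{4.1}
$$

### 4.1 The frequency window: no massless hair

The equation for $v$ in (2.3) is linear. Its regular solution is determined by $v(0)$ for a BS and by $q(0)$ for a BH. If this constant vanishes, then $v\equiv0$ and $U>0$, contradicting (M). We may therefore take it to be positive. Then $v$ and $q$ are positive and non-decreasing for $x>0$.

Let $z=A/C$, and define

$$
I=2\alpha-qv,\qquad Y=q(z^2+v^2)-2v(\alpha-\gamma),\qquad\chi=\frac{z^2-v^2}v .
$$

The first two are currents associated with linear transformations of $(t,\psi)$, familiar from the vacuum theory [2]. Using (2.3) together with $\Delta z'=z(\alpha-\gamma)$ and $\Delta v'=qz^2$, one finds

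$$
I'=-\frac83\mu^2\nu',\qquad Y'=\frac{vC^2}P,\qquad\chi'=-\frac{z^2Y}{\Delta v^2}.\tag{4.2}
$$

The scalar field cancels from the second equation. Since $Y(0)=0$, we have $Y>0$, so $\chi$ is strictly decreasing.

Now

$$
U=\mu^2+\frac{k^2v\chi}{A^2}\tag{4.3}
$$

must be negative somewhere, by (M). Hence $\chi_\infty<0$, which is the statement $\omega>\kappa$. For $\mu=0$ this contradicts $\omega\le\mu_{\rm eff}=\kappa$. This proves (a).

### 4.2 Boson stars: the mass gap

For a BS, $I(0)=0$, so $I=-\frac83\mu^2\nu\le0$. Let a dot denote $(\Delta/AC^2)\,d/dx$, and set

$$
y=\frac{Y}{vAC^2},\qquad\zeta=\frac{qv}{AC^2},\qquad\iota=\frac I{AC^2},\qquad\beta=\frac vz,\qquad u=y+\frac\zeta2 .
$$

Thus $y,\zeta>0$ and $\iota\le0$. At the origin, $y\to1$ and $\zeta\to0$. The definitions give

$$
2\frac{\dot A}A=\zeta+\iota,\qquad2\frac{\dot C}C=y-\frac\zeta{\beta^2}+\iota,\qquad\frac{\dot v}v=\frac\zeta{\beta^2}.\tag{4.4}
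$$

Together with $\dot Y=vAC^2$, these imply

$$
\dot y=1-yu-\tfrac32y\iota\ge1-yu,\qquad\frac{\dot\zeta}\zeta=\frac{\dot q}q+\frac{2\zeta}{\beta^2}-u-\tfrac32\iota\ge-u .
$$

Consequently

$$
\dot u\ge1-u^2,\qquad(yu)^{\boldsymbol\cdot}\ge u(1-2yu)+y .
$$

Both $u$ and $yu$ start at $1$. The first cannot cross any level below $1$ downwards, and the second cannot reach $1/2$. So, everywhere,

$$
y+\tfrac12\zeta\ge1,\qquad2y^2+y\zeta>1 .\tag{4.5}
$$

*The charge.* For small $\epsilon>0$, let $x_2$ be the last point at which $U=-\epsilon$. Then $U'(x_2)\ge0$. Write $U=\mu^2-k^2\Gamma$, where $\Gamma=(\beta^2-1)/C^2$. From (4.4),

$$
C^2\dot\Gamma=y-\frac{(\beta^2-1)^2}{\beta^2}\,\zeta-(\beta^2-1)\,\iota .
$$

Evaluate all quantities at $x_2$, where $\Gamma=(\mu^2+\epsilon)/k^2$ and $\dot\Gamma\le0$. Put

$$
\xi=\Gamma C^2=\beta^2-1,\qquad\hat q=q\,\Gamma^{3/2}.
$$

Then

$$
y\le\frac{\xi^2\zeta}{\beta^2},\qquad\zeta=\frac{q\beta}{C^3}=\frac{\hat q\,\beta}{\xi^{3/2}} .\tag{4.6}
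$$

Hence $y^2\le\hat q^2$ and $y\zeta\le\hat q^2/\xi$, and (4.5) gives

$$
1<\hat q^2\,(2+1/\xi).\tag{4.7}
$$

Suppose that

$$
\hat q^2\le\frac14\,\frac{\Gamma\ell^2}{1+\Gamma\ell^2}.\tag{4.8}
$$

Then (4.7) implies $\xi<2\hat q^2<\min(\frac12,\Gamma\ell^2)$. This has three consequences at $x_2$:

- $C<\ell$, because $\xi<\Gamma\ell^2$;
- $q>C^3$, because $\hat q^2>\xi/2>\xi^3$;
- $\gamma<0$, by (4.4), (4.6) and $\xi<1$.

By (2.3), $\gamma'<0$ as long as $q>C^3$, and $q$ never decreases. So $C$ decreases on all of $[x_2,\infty)$. This gives $C_\infty<\ell$, a contradiction.

Thus (4.8) is false. Using $q_\infty\ge q(x_2)$ and letting $\epsilon\to0$, we obtain

$$
q_\infty\ge\frac{k^3}{2\mu^2\mu_{\rm eff}} .
$$

By (2.5), this is the first inequality in (4.1).

*The mass.* Integrate (2.8) up to arbitrarily large points where $\phi\phi'\le0$. This gives $\int U\,d\nu\le0$. By (4.3) and (2.3), $U\,d\nu=\mu^2d\nu+\frac18\chi\,dq$. As $\chi$ is decreasing,

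$$
3I_\infty=-8\mu^2\nu_\infty\ge\int\chi\,dq\ge\chi_\infty q_\infty .
$$

Equivalently, $3\iota\ge\zeta(\beta^{-2}-1)$ at infinity. There, (2.5), (4.4) and (4.5) give

$$
\frac M{M_0}=y+2\zeta+3\iota-\frac{\zeta}{\beta^2}\ \ge\ y+\zeta\ \ge\ 1+\frac\zeta2 .
$$

Since $M_0\zeta_\infty=\omega Q$, this is the second inequality in (4.1). $\blacksquare$

## 5 Conclusions and remarks

Our results are the following.

- Spinning BSs and synchronized hairy BHs with squashed KK asymptotics exist for all $\mu,N>0$, all multiplets with $k>0$ and all node numbers. They exist near the monopole and near every non-extremal vacuum BH with $k\Omega_H=\mu_{\rm eff}$.
- Their hair survives the limit $\omega\to\mu_{\rm eff}$ and carries the charge (3.1). The gap closes towards extremality, where $f(s)\to0$.
- No spinning BS in the ansatz has arbitrarily small charge, angular momentum or excess mass.
- There is no massless hair, and there are no clouds on the non-extremal vacuum BHs.

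For the doublet with $\mu=N=G=1$, Eq. (1.1) gives $Q\to2.43$ and $M-M_0\to51\pi/64\approx2.50$, rather than zero. This corrects the limit stated in [4, 6], and need not affect their solutions away from it. For example, the sample solution listed in [6], at $\omega\approx0.978$, has $Q\approx12.6$ and $M-M_0\approx12.8$, in agreement with (4.1). The limit is hard to reach numerically, because the shell moves to infinity while its relative thickness shrinks.

Under the KK reduction described in [4], our BHs become static four dimensional dyons with resonant gauged scalar hair and no self-interaction. In that picture the coefficient found in Lemma 1 splits as

$$
\tfrac{16}3\mu^4=4\Big[\mu_{\rm eff}^4+\tfrac13(\mu^2+3\kappa^2)^2-4\kappa^2\mu_{\rm eff}^2\Big].
$$

The three terms are the gravitational, dilatonic and electric self-forces of the shell. They cancel at $\mu=0$, which explains why $Q_*$ diverges there.

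Theorem 1 covers frequencies near $\mu_{\rm eff}$ only, and makes no claim of uniqueness. We have not established the spiral seen numerically at lower frequencies. Nor have we treated extremal horizons, the static case $k=0$, or stability.

## Appendix A. The local solutions

With $S=PC^2=\Delta/A^2$, the equations for $\alpha$ and $\gamma$ are equivalent to

$$
\begin{aligned}
(\Delta P'/P)'&=2-S/P^2-\big(4\lambda+\tfrac83\mu^2P\big)\phi^2,\\
(\Delta S'/S)'&=2-q^2P/S^2-\big(4\lambda+\tfrac{16}3\mu^2P+8k^2P^2/S\big)\phi^2,
\end{aligned}\tag{A.1}
$$

and $v'=qP/S^2$.

We use the classical Briot-Bouquet theorem (see e.g. [13]). Let $\mathbf f$ be analytic, with $\mathbf f(0,\mathbf w_0(p),p)=0$ for an analytic $\mathbf w_0$. Suppose that $\partial_{\mathbf w}\mathbf f$ has no positive integer eigenvalue there. Then $x\mathbf w'=\mathbf f(x,\mathbf w,p)$ has a unique analytic solution with $\mathbf w(0)=\mathbf w_0(p)$, and this solution is analytic in $p$.

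**Horizon.** Take as unknowns $\Delta',P,S,q,\phi$, together with

$$
\frac\Delta x,\quad\frac vx,\quad\frac{\Delta P'}{xP},\quad\frac{\Delta S'}{xS},\quad\frac{\Delta\phi'}x .
$$

The system has the required form. Its linearization is triangular, with eigenvalue $0$ for the first five unknowns and $-1$ for the others. The data $p$ are the values of the first five at $x=0$.

The functions $A^2$ and $v$ are analytic and vanish at $x=0$, the former to first order. So the metric and $\Psi$ extend smoothly in Kruskal coordinates.

**Origin.** Write

$$
\Delta=x^2(1+D),\quad P=cx\,e^{h_1},\quad S=c^2x^2e^{h_2},\quad\phi=x^j\tilde\phi,\quad q=x^{2j+2}\tilde q,
$$

where $D,h_1,h_2$ vanish at $x=0$. Let $\partial=x\,d/dx$. Take as unknowns $v$, $\tilde q$, and $D,h_1,h_2,\tilde\phi$ together with their $\partial$-derivatives. The system again has the required form. To first order in $x$,

$$
\begin{aligned}
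(\partial+1)(\partial+2)D&=-4\tau^2x,\\
(\partial+1)(\partial h_2+2D)&=-4\tau^2x,\\
(\partial+1)(\partial h_1+D)+h_2-2h_1&=-2\tau^2x,
\end{aligned}\tag{A.2}
$$

where the right sides are present only for $j=1/2$.

The linearization is triangular. Its eigenvalues are $\{-1,-2\}$ for $D$, $\{0,-1\}$ for $h_2$, $\{1,-2\}$ for $h_1$, $\{0,-2j-1\}$ for $\tilde\phi$, $0$ for $v$, and $-2j-2$ for $\tilde q$.

The eigenvalue $1$ causes no obstruction. The first two equations in (A.2) give $D'(0)=h_2'(0)$, equal to $-\frac23\tau^2$ for $j=1/2$ and to $0$ otherwise. The third then holds for any $h_1'(0)$. Substituting $\mathbf w=\mathbf w_0+x(\mathbf w_1+\tilde{\mathbf w})$, with $\mathbf w_1$ the first Taylor coefficient, lowers all eigenvalues by one, and the theorem applies. The data are $p=(c,h_1'(0),v(0),\tau)$.

Put $x=r^2/4$. Then $r^2$, $r\,dr$, $r^2\sigma_3$ and $r^{2j}\mathbf D$ are polynomial in Cartesian coordinates on $\mathbb R^4$. The spatial metric is a positive analytic multiple of the flat one, plus analytic multiples of $(r\,dr)^2$ and $(r^2\sigma_3)^2$. So the solution is smooth at the origin.

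**The radial equation.** Let $\mathcal E$ be the difference between the two sides of the Einstein equation in (2.1), in its radial orthonormal component. The other components hold by (2.3) and symmetry. The Bianchi identity then gives $(\Delta P\mathcal E)'=0$. By smoothness, $\mathcal E$ is bounded at $x=0$, where $\Delta P$ vanishes. Hence $\mathcal E\equiv0$.

## Appendix B. The vacuum black holes

We use Larsen's form [14] of the solutions of [2], with no four dimensional angular momentum and with the horizon at $x=0$. For $a>\delta>0$ and $b\ge\delta$,

$$
\Delta=x(x+\delta),\qquad P=x^2+(a+\delta)x+ah,\qquad S=\ell^2\big[x^2+(b+\delta)x+bh\big],
$$
$$
v=\frac{\beta_0\,x(x+\bar a)}S,\qquad q=\ell^2\sqrt{\frac{b(b^2-\delta^2)}{a+b}},
$$

where

$$
h=\frac{(a+\delta)(b+\delta)}{2(a+b)},\quad\bar a=\frac{a(b+\delta)}{a+b},\quad\ell^2=\frac{a(a^2-\delta^2)}{a+b},\quad\beta_0^2=\frac{(b-\delta)(a+b)}{b(b+\delta)} .
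$$

These solutions have $\omega=\kappa\beta_0$ and $M=\pi\ell(a+b)/G$.

Comparing the four coefficients on each side verifies the cubic identity

$$
(x+\delta)P-\beta_0^2\,x(x+\bar a)^2=\frac S{\ell^2}\Big[(1-\beta_0^2)(x+\delta)+\frac{2\delta(a-\delta)}{b+\delta}\Big].
$$

Since $U=\mu^2+k^2(P/S-v^2S/\Delta)$, this yields (2.6) with

$$
Z=\frac{2\kappa^2\delta(a-\delta)}{b+\delta}>0 .
$$

Finally, set $s=\delta/b$ and $\rho=a/b$. Then

$$
\beta_0^2=\frac{(1-s)(1+\rho)}{1+s},\qquad\ell^2=\frac{b^2\rho(\rho^2-s^2)}{1+\rho}.
$$

For $\beta_0>1$ and $0<s<1$, the first relation gives $\rho>s$. So $(\ell,\beta_0,s)$ determine $(a,b,\delta)$ uniquely and continuously, and (2.7) follows.

As a check, take $k=1/2$, $\mu=N=1$, $\omega=\mu_{\rm eff}$ and $s\to0$, so that $\rho=16$. In units $4\pi G=1$ we get $M-M_0\approx15.033$ and $J=\pi^2/2$. These are the values quoted in [4] for the extremal end of this line.
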